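\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric Reeb flow in homogeneous K\"ahler manifolds]{Real hypersurfaces with isometric Reeb flow\\ in homogeneous K\"ahler manifolds\\ of reductive groups}
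\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real hypersurfaces with isometric Reeb flow in all simply connected homogeneous K\"ahler manifolds of reductive Lie groups. This covers every Hermitian symmetric space, reducible or not and of any type, and every generalized flag manifold with any invariant K\"ahler metric. The main tool is an extension theorem for the Reeb vector field.
\end{abstract}

\maketitle

\section{Introduction}

This article is about real hypersurfaces whose Reeb vector field is a Killing field. Throughout, $M$ is a connected smooth immersed real hypersurface, with unit normal field $\zeta$, in a K\"ahler manifold $(\bar M,g,J)$. Its Reeb vector field is $\xi=-J\zeta$, and $M$ has isometric Reeb flow if the local flow of $\xi$ preserves the induced metric.

Berndt and Suh \cite{BS13} set out to classify such hypersurfaces in homogeneous K\"ahler manifolds. Following the work of Okumura \cite{Ok75} on complex projective spaces and their own work in rank two (\cite{BS02}, \cite{BS13}), they settled in \cite{BS21} the case of irreducible Hermitian symmetric spaces of compact type. In the noncompact case there are results for complex hyperbolic spaces (\cite{MR86}) and for two families of rank two (\cite{Su13}, \cite{Su16}).

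We solve the problem for all K\"ahler products
\[
\bar M=\CC^m\times G/K\qquad(m\geq0),
\]
where $G$ is a connected semisimple Lie group of holomorphic isometries of $G/K$. We say that such a manifold is of \emph{reductive type}. All simply connected Hermitian symmetric spaces and all generalized flag manifolds with invariant K\"ahler metrics are of reductive type. By \cite{Ma57} and \cite{Ha57}, so is the universal cover of any K\"ahler manifold on which a connected reductive, or even unimodular, Lie group acts transitively and effectively by holomorphic isometries. In particular, every compact homogeneous K\"ahler manifold is covered by one of reductive type.

To state the result, let $N$ be an irreducible Hermitian symmetric space, and let $\kappa=\kappa(N)$ be its holomorphic sectional curvature of largest absolute value. Thus $\kappa>0$ for compact type and $\kappa<0$ for noncompact type. Consider the following standard totally geodesic embeddings $\Sigma\subset N$, together with their noncompact duals:
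\begin{itemize}
\item[(a)] $\CC P^k\subset\CC P^r$, $0\leq k\leq r-1$;
\item[(b)] $G_k(\CC^r)\subset G_k(\CC^{r+1})$, $2\leq k\leq r-1$;
\item[(c)] $\CC P^{r-1}\subset G_2^+(\RR^{2r})$, $r\geq4$;
\item[(d)] $SO_{2r-2}/U_{r-1}\subset SO_{2r}/U_r$, $r\geq5$.
\end{itemize}
A \emph{standard function} on $N$, of sign $\varepsilon$, is one of the following:
\begin{itemize}
\item $f=\cos(\sqrt\kappa\,d_\Sigma)$ if $\kappa>0$, or $f=\cosh(\sqrt{-\kappa}\,d_\Sigma)$ if $\kappa<0$, where $d_\Sigma$ is the distance from one of these submanifolds ($\varepsilon=1$);
\item $f=\exp(\sqrt{-\kappa}\,b)$, where $N$ is any space of noncompact type and $b$ is the Busemann function of a geodesic whose tangent vectors have holomorphic sectional curvature $\kappa$ ($\varepsilon=0$);
\item $f=\sinh(\sqrt{-\kappa}\,d)$, where $N=\CC H^1$ and $d$ is the signed distance from a geodesic ($\varepsilon=-1$).
\end{itemize}
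In each case
\begin{equation}\label{trans}
|\grad f|^2=\kappa(\varepsilon-f^2).
\end{equation}

\begin{thm}\label{main}
Let $M$ be a connected orientable real hypersurface in a K\"ahler manifold $\bar M$ of reductive type. Then $M$ has isometric Reeb flow if and only if there is a K\"ahler product decomposition $\bar M=N\times N'$, where $N'$ may be a point, such that either
\begin{itemize}
\item[(i)] $\dim_\CC N=1$ and $M$ is locally the product of a curve in $N$ with $N'$,
\end{itemize}
or $M$ is an open part of $M_0\times N'$, where one of the following holds:
\begin{itemize}
\item[(ii)] $N=\CC^n$ and $M_0$ is a round sphere;
\item[(iii)] $N$ is an irreducible Hermitian symmetric space and $M_0$ is a regular level set of a standard function;
\item[(iv)] $N=N_1\times N_2$ with irreducible Hermitian symmetric spaces $N_1,N_2$ satisfying $\kappa(N_1)=-\kappa(N_2)>0$, and
\[
M_0=\{(p_1,p_2):f_1(p_1)=cf_2(p_2)\},
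\]
where $f_i$ is a standard function on $N_i$, $\varepsilon$ is the sign of $f_2$, and $c\neq0$ is a real number with $\varepsilon c^2<1$.
\end{itemize}
\end{thm}

For an irreducible Hermitian symmetric space of compact type this is Theorem 1.1 of \cite{BS21}, which our proof does not use. A first consequence is that the symmetry assumption in that theorem is superfluous.

\begin{cor}
Let $\bar M$ be a generalized flag manifold of a compact simple Lie group, with any invariant K\"ahler metric. If $\bar M$ contains a real hypersurface $M$ with isometric Reeb flow, then $\bar M$ is one of the symmetric spaces in {\rm(a)--(d)} and $M$ is an open part of a tube around $\Sigma$.
\end{cor}

In the noncompact case, on the other hand, there is no obstruction to existence among the symmetric spaces.

\begin{cor}\label{noncompact}
Every irreducible Hermitian symmetric space of noncompact type contains real hypersurfaces with isometric Reeb flow. In complex dimension at least two, they are the open parts of the horospheres whose normal vectors have minimal holomorphic sectional curvature, and of the tubes around the duals of {\rm(a)--(d)}.
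\end{cor}

In complex hyperbolic quadrics these horospheres are known examples of Hopf hypersurfaces (see \cite{LTY25}). They exist in every dimension, so Corollary \ref{noncompact} corrects the nonexistence statement for odd dimensions in \cite{Su16}. Note also that the two focal sets of a compact tube in general have noncongruent duals. This is the reason for the range of $k$ in (b).

The hypersurfaces $M_0$ in (ii) and (iii) are homogeneous. Those in (iv) have a nonconstant principal curvature, so the local homogeneity found in \cite{BS21} fails in symmetric spaces of mixed type, even without factors of complex dimension one.

Berndt and Suh observed that, in the compact case, examples exist only for the root systems $(A_r)$ and $(D_r)$, and they asked for a direct argument. The proof of Proposition \ref{irreducible} gives one. The hypersurface determines a simple root with coefficient one in the highest root $\delta$. This root and the one defining $N$ cannot lie in the same connected component of the diagram of simple roots orthogonal to $\delta$. Only $(A_r)$ and $(D_r)$ allow this.

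Theorem \ref{main} becomes false for arbitrary homogeneous K\"ahler manifolds, as we show by an example at the end of the paper. We do not classify the hypersurfaces in that generality.

Here is an outline of the proof. In Section \ref{ext} we show that, unless $M$ is Levi flat, $\xi$ is the restriction of a holomorphic Killing field $Z$ of $\bar M$. The difficulty is to prove that the principal curvature belonging to $\xi$ is constant along the flow, and here we use the Hilbert--Mumford criterion. The length of $Z$ is then constant on an open part of one level set of its potential. (Potentials with this property on all level sets were studied on compact K\"ahler manifolds by Derdzinski and Piccione \cite{DP17}.) Section \ref{structure} contains the algebraic models and the standard functions. In Section \ref{proof} we degenerate $Z$ to nilpotent elements of the complexified Lie algebra, which excludes all nonsymmetric factors. We then determine $Z$ on each symmetric factor, and finally find out how different factors can be combined.

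\section{Extension theory for real hypersurfaces with isometric Reeb flow}\label{ext}

In this section we extend the Reeb vector field to a Killing field of the ambient space. We write $\bar\nabla$ and $\nabla$ for the Levi Civita connections of $\bar M$ and $M$, and put $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ and $\bar R_X=\bar R(\cdot,X)X$. Every Killing field $Z$ satisfies
\begin{equation}\label{killing}
\bar\nabla_X(\bar\nabla Z)=\bar R(X,Z).
\end{equation}
Let $S$ be the shape operator of $M$, let $\phi$ be the tangential part of $J$, and put $\eta=g(\cdot,\xi)$. Along $M$ we have $T\bar M=\cC\oplus\cL$, where $\cC=\ker\eta\subset TM$ and $\cL=\RR\xi\oplus\RR\zeta$. We denote by $E$ the orthogonal projection onto $\cL$.

The Reeb flow is isometric if and only if $S\phi=\phi S$ (\cite[Proposition 2.5]{BS21}), and we assume this throughout the section. Then $S\xi=a\xi$ for a function $a$, and the restriction $S_\cC$ of $S$ to $\cC$ is complex linear. On $\cC\oplus\cL$ we define
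\[
A=S_\cC\oplus a\,\mathrm{id},\qquad B=JA .
\]
Then $\bar\nabla_X\zeta=-AX$ and $\bar\nabla_X\xi=BX$ for $X\in TM$. We put $\mu=da(\xi)$.

A real function $\tau$ on $\bar M$ is a \emph{Killing potential} if $Z=-J\grad\tau$ is a Killing field, which is then holomorphic. We call $\tau$ \emph{adapted} to a hypersurface if $\grad\tau$ is a unit normal field along it. Such a hypersurface has isometric Reeb flow, with $Z=\xi$ and $\bar\nabla Z=B$ along it. Our aim is a converse.

The first lemma shows that $\mu$ measures the failure of \eqref{killing} for the pair $(\xi,B)$. Equation \eqref{jacobi} can also be found in \cite[Section 2]{BS21}.

\begin{lm}
For $X\in TM$ and $Y\in\cC$ we have
\begin{align}
\bar\nabla_XB&=\bar R(X,\xi)+\mu\,\eta(X)JE,\label{transport}\\
\bar R_\xi Y&=(S^2-aS)Y+da(Y)\zeta.\label{jacobi}
\end{align}
\end{lm}

\begin{proof}
The endomorphism $T_X=\bar\nabla_XB-\bar R(X,\xi)$ is skew-symmetric and commutes with $J$. The Ricci identity for $\xi$ and the Bianchi identity give $T_XX'=T_{X'}X$ for $X,X'\in TM$. So on $TM$ the tensor $g(T_XX',X'')$ is symmetric in its first two arguments and skew-symmetric in its last two, and therefore vanishes. Since $T_X$ commutes with $J$, it follows that $T_X=t(X)JE$ for a one-form $t$. From $T_X\xi=T_\xi X$ we get $t=t(\xi)\eta$. Differentiating $B\xi=a\zeta$ in the direction of $\xi$ gives $t(\xi)=\mu$. Differentiating it in the direction of $Y$ gives \eqref{jacobi}.
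\end{proof}

Let $\psi_t$ be the local Reeb flow. The restriction to $M$ of the K\"ahler form is closed and has $\xi$ in its kernel, so it is preserved by $\psi_t$. Hence $\psi_t$ preserves $g$, $\eta$, $\phi$ and $\nabla\xi=\phi S$, and therefore also $S_\cC$. We extend $d\psi_t$ to a unitary map between tangent spaces of $\bar M$ by sending $\zeta$ to $\zeta$. The next lemma describes how the curvature of $\bar M$ changes under these maps.

\begin{lm}\label{quartic}
Assume that $\bar M$ has constant scalar curvature, and let $H(X)=g(\bar R(X,JX)JX,X)$. For a function $f$ on $M$, $Y\in\cC$ and $z\in\CC$ put
\[
Q_f(Y+z\zeta)=-8f\,g(SY,Y)+4\,df(\bar zY)+2f|z|^2\tr_\RR S_\cC .
\]
Then $H=H_0+|z|^2Q_a$ along $M$, where $H_0$ is invariant under the Reeb flow.
\end{lm}

\begin{proof}
We expand $H(Y+V)$ in powers of $V=z\zeta$. The terms of degree at most one involve components of $\bar R$ with at least three arguments in $\cC$. By $J$-invariance and the Gauss equation, these are determined by $S_\cC$ and the curvature of $M$, so they are invariant. By the Bianchi identity and \eqref{jacobi}, the terms of degree two and three are
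\begin{align*}
2g(\bar R_VY,Y)+6g(\bar R_{JV}Y,Y)&=8|z|^2g((S^2-aS)Y,Y),\\
4g(\bar R_{JV}Y,V)&=4|z|^2da(\bar zY).
\end{align*}
The last term is $|z|^4H(\zeta)$. The scalar curvature is the sum of an invariant function and $4\tr_\RR(S_\cC^2-aS_\cC)+2H(\zeta)$. Thus $H(\zeta)-2a\tr_\RR S_\cC$ is invariant.
\end{proof}

In place of local symmetry we use the following condition on $\bar M$:
\begin{itemize}
\item[(P)] for some $d$, $\bar\nabla^d_{X_1,\ldots,X_d}\bar R=0$ for all vectors $X_1,\ldots,X_d$ of type $(1,0)$.
\end{itemize}
It forces $a$ to be an exponential polynomial along the flow.

\begin{lm}\label{finite}
Assume {\rm(P)}. Every point at which $S_\cC\neq0$ has a neighborhood $U$ in $M$ such that $a|_U$ lies in a finite-dimensional subspace $\mathcal P$ of $C^\infty(U,\CC)$ with $\xi\mathcal P\subset\mathcal P$.
\end{lm}

\begin{proof}
For sections $Y,Y'$ of $\cC^{1,0}$ we have $g(SY,Y')=0$. Thus $\bar\nabla_YY'=\nabla_YY'$, and this is again a section of $\cC^{1,0}$. For a complex tensor field $\sigma$ of $\bar M$ along $M$ we can therefore form the iterated covariant derivatives $D^k\sigma$ with $k$ arguments in $\cC^{1,0}$. Call $\sigma$ polynomial if $D^k\sigma=0$ for some $k$. Tensor products and contractions of polynomial fields are polynomial, and $\bar R$ is polynomial by (P).

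For $Y\in\cC^{1,0}$ the vector $D_Y\xi=BY$ has type $(1,0)$, so $D\xi^{0,1}=0$. By \eqref{transport}, $D_YB=\bar R(Y,\xi^{0,1})$. Hence $B$, then $\xi$, and then $a=g(B\xi,J\xi)$ are polynomial. Choose $d$ with $D^da=0$. As $a$ is real, it belongs to
\[
\mathcal P=\{f\in C^\infty(U,\CC):D^df=0,\ \bar D^df=0\}.
\]
These equations are invariant under the Reeb flow, so $\xi\mathcal P\subset\mathcal P$.

To prove that $\dim\mathcal P<\infty$, choose $U$ connected and with a frame $Y_1,Y_2,\ldots$ of $\cC^{1,0}$ such that $g(SY_1,\bar Y_1)$ has no zeros. Filter the algebra $\mathcal D$ of differential operators on $U$ by giving weight $0$ to functions, weight $1$ to $Y_j$ and $\bar Y_j$, and weight $2$ to $\xi$. Let $y_j,\bar y_j,x$ be the corresponding elements of the associated graded algebra. There $x$ and the functions are central, and
\[
[y_j,y_k]=[\bar y_j,\bar y_k]=0,\qquad [y_j,\bar y_k]=\eta([Y_j,\bar Y_k])x=-2i\,g(SY_j,\bar Y_k)x .
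\]
Let $\mathcal I$ be the left ideal of operators annihilating $\mathcal P$. The graded module of $\mathcal D/\mathcal I$ is generated by the class $u$ of $1$. By definition of $\mathcal P$, the element $u$ is killed by all monomials of degree $d$ in the $y_j$, and by all monomials of degree $d$ in the $\bar y_j$.

Suppose that $y_1^kv=\bar y_1^dv=0$ for an element $v$ and some $k\geq1$. Move the factors $y_1$ to the right in the equation $y_1^{k+d-1}\bar y_1^dv=0$. Only the term with $d$ commutators survives, and it gives $y_1^{k-1}x^dv=0$. Applying this successively to $u,x^du,x^{2d}u,\ldots$, we get $x^{d^2}u=0$. Consequently a monomial $x^ky^I\bar y^{I'}$ kills $u$ if $k\geq d^2$, or $|I'|\geq d$, or $|I|\geq d+|I'|$. So the graded module vanishes above some weight $n_0$, and every operator is congruent modulo $\mathcal I$ to one of weight at most $n_0$.

For $f\in\mathcal P$, the finitely many derivatives of $f$ of weight at most $n_0$ thus satisfy, along each curve, a linear system of ordinary differential equations that does not depend on $f$. Their values at one point therefore determine $f$.
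\end{proof}

We now combine the last two lemmas with the constancy of the curvature invariants.

\begin{prop}\label{mu}
If $\bar M$ is a homogeneous K\"ahler manifold satisfying {\rm(P)}, then $\mu=0$ at every point at which $S_\cC\neq0$.
\end{prop}

\begin{proof}
Take $U$ as in Lemma \ref{finite}, with $S_\cC\neq0$ on all of $U$. Near each point of $U$ and for small $t$ we have a finite expansion
\[
a\circ\psi_t=\exp(t\,\xi|_{\mathcal P})a=\sum_{(\sigma,j)\in\CC\times\ZZ_{\geq0}}e^{\sigma t}t^jf_{\sigma,j},\qquad f_{\sigma,j}\in\mathcal P .
\]
Suppose that $\mu$ does not vanish identically on $U$. Then $f_{\sigma,j}\neq0$ for some $(\sigma,j)\neq(0,0)$. Choose a translation-invariant total order on the group $\CC\times\ZZ$ for which this index is positive. Let $(\sigma_0,j_0)$ be the largest index that occurs, and put $f=f_{\sigma_0,j_0}\neq0$.

Fix $p\in U$ and identify $T_p\bar M$ with $\CC^n$. The action of $U_n$ on complex-valued polynomials on $T_p\bar M$ extends to an algebraic action of $GL_n(\CC)$. By homogeneity and Lemma \ref{quartic}, the polynomials $H_0+|z|^2Q_{a\circ\psi_t}$ of bidegree $(2,2)$ all lie in one $U_n$-orbit. Let $\Phi$ be a homogeneous invariant of degree $k>0$ on the space of polynomials of this bidegree. Then $\Phi(H_0+|z|^2Q_{a\circ\psi_t})$ is constant in $t$, and the coefficient of $(e^{\sigma_0t}t^{j_0})^k$ in it is $\Phi(|z|^2Q_f)$. Thus every such invariant vanishes at $|z|^2Q_f$. By the Hilbert--Mumford criterion (\cite[Chapter 2]{MFK94}) there is a one-parameter subgroup $\gamma:\CC^*\to GL_n(\CC)$ with $\gamma(s)\cdot(|z|^2Q_f)\to0$ as $s\to0$.

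Polynomials of bidegree $(1,1)$ correspond equivariantly to complex endomorphisms, on which $GL_n(\CC)$ acts by conjugation. Here $|z|^2$ corresponds to $E$, and $Q_f$ corresponds to an endomorphism $F$ with
\[
(1-E)F(1-E)=-8f(p)\,S_\cC\oplus0 .
\]
Write $o(\cdot)$ for the order at $s=0$ after applying $\gamma(s)$. Orders add when polynomials are multiplied, so $o(E)+o(F)>0$. Since $\tr_\CC E=1$, we have $o(E)\leq0$. Hence $o(F)>0$, and also $o(E\circ F)\geq o(E)+o(F)>0$. So the conjugates of $(1-E)F$ tend to zero. This endomorphism is therefore nilpotent, and so is $f(p)S_\cC$. As $S_\cC$ is self-adjoint and nonzero, $f(p)=0$. Since $p$ was arbitrary, this contradicts $f\neq0$.
\end{proof}

The next result shows that $\mu$ is the only obstruction to extending $\xi$.

\begin{prop}\label{extension}
Let $\bar M$ be a simply connected real analytic K\"ahler manifold of constant scalar curvature. If $\mu=0$ on $M$, then there is a Killing potential on $\bar M$ adapted to $M$.
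\end{prop}

\begin{proof}
We first work near a point $p\in M$. For a real function $\tau$ let $\Theta$ be the $(2,0)$-part of $\hess\tau$. For $Z=-J\grad\tau$, the Lie derivative $L_Zg$ is a linear algebraic expression in $\Theta$ and $\bar\Theta$. Let $\rho$ be the signed distance from $M$, extend $a$ constantly along normal geodesics, and start with $\tau=\rho-a\rho^2/2$. Along $M$ we have
\begin{equation}\label{jet}
\tau=0,\qquad\grad\tau=\zeta,\qquad\hess\tau=-A,
\end{equation}
and so $\Theta=O(\tau)$.

Suppose that \eqref{jet} holds and $\Theta=O(\tau^k)$ with $k\geq1$. The $(3,0)$-part of $\bar\nabla^3\tau$ is totally symmetric, because the curvature has type $(1,1)$. Its leading term then shows that
\[
\Theta=w\,\tau^k\,\partial\tau\otimes\partial\tau+O(\tau^{k+1})
\]
for a complex function $w$. We claim that $w$ is real along $M$. If $k=1$, we evaluate $\bar\nabla_\zeta\Theta$ on the $(1,0)$-vector $\zeta+i\xi$ and use the Ricci identity to get
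\[
\operatorname{Im}w=2(\bar\nabla_\zeta\hess\tau)(\xi,\zeta)=2(\bar\nabla_\xi\hess\tau)(\zeta,\zeta)=-2\mu=0 .
\]
If $k\geq2$, we use the Lichnerowicz operator $\tau\mapsto\bar\nabla^\alpha\bar\nabla^\beta\Theta_{\alpha\beta}$, which is a real operator when the scalar curvature is constant (\cite[Section 4.1]{Sz14}). The claim follows from
\[
\bar\nabla^\alpha\bar\nabla^\beta\Theta_{\alpha\beta}=k(k-1)\,w\,|\partial\tau|^4\tau^{k-2}+O(\tau^{k-1}).
\]
Replacing $\tau$ by $\tau-(\operatorname{Re}w)\tau^{k+2}/((k+1)(k+2))$ now preserves \eqref{jet} and gives $\Theta=O(\tau^{k+1})$.

So there are local vector fields $Z$ with $(Z,\bar\nabla Z)_p=(\xi,B)_p$ for which $L_Zg$ vanishes at $p$ to any prescribed order. The tensor $(L_Z\bar\nabla^j\bar R)_p$ is linear in the $(j+2)$-jet of $L_Zg$, and it depends only on $(Z,\bar\nabla Z)_p$. Hence it vanishes for all $j$. By Nomizu's theorem \cite{No60}, on a simply connected real analytic manifold a pair $(\xi,B)_p$ with this property is the pair $(Z,\bar\nabla Z)_p$ of a global Killing field $Z$. This field is holomorphic by \eqref{killing}, since $B_p$ commutes with $J$. By \eqref{killing} and \eqref{transport}, the pairs $(Z,\bar\nabla Z)$ and $(\xi,B)$ solve the same linear differential equation along every curve in $M$. Thus $Z=\xi$ on $M$, and a potential of $Z$ is adapted to $M$.
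\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{dichotomy}
Let $M$ be a connected orientable real hypersurface with isometric Reeb flow in a simply connected homogeneous K\"ahler manifold $\bar M$ satisfying {\rm(P)}. Then $S_\cC=0$ everywhere, or there is a Killing potential on $\bar M$ adapted to $M$.
\end{thm}

\begin{proof}
Suppose that $S_\cC\neq0$ at some point. By Proposition \ref{mu}, this point lies in a connected component $U$ of the interior of $\{\mu=0\}$. Proposition \ref{extension} gives a Killing potential $\tau$ adapted to $U$, with $\tau|_U=0$. Killing potentials are real analytic. So $U$ is a real analytic hypersurface, and $S_\cC\neq0$ on a dense subset of $U$.

Let $p$ be in the closure of $U$ in $M$. Near $p$, the set $\{\tau=0\}$ is a connected real analytic hypersurface that has contact of infinite order with $M$ at $p$. Its second fundamental form does not vanish identically on the maximal complex subbundle, so it does not vanish there to infinite order at $p$. Hence some derivative of $S_\cC$ is nonzero at $p$, and $S_\cC\neq0$ on a dense subset of a neighborhood of $p$ in $M$. By Proposition \ref{mu}, $p\in U$. Thus $U=M$.
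\end{proof}

\section{Structure theory of K\"ahler manifolds of reductive type}\label{structure}

In this section we describe the ambient spaces and the standard functions in terms of roots. Simple roots are numbered as in \cite[Section 3]{BS21}, following Bourbaki.

We use the following results of Borel \cite{Bo54}. Let a connected semisimple group $G$ act effectively and transitively by holomorphic isometries on a K\"ahler manifold $G/K$, with base point $o$. Then $G/K$ is simply connected, $K$ is compact and is the centralizer of a torus, and $G/K$ is the K\"ahler product of homogeneous spaces $G_i/K_i$ of the simple factors of $G$.

Let $G$ be simple and let $\ct\subset\ck$ be a Cartan subalgebra of $\cg$. We write $e_\alpha$ for a root vector and $h_\alpha$ for the coroot of a root $\alpha$. The K\"ahler form at $o$ is $(X,Y)\mapsto\lambda([X,Y])$, where $\lambda\in\cg^*$ has stabilizer $K$ and vanishes on the root spaces. There are a system $\Pi=\{\alpha_1,\ldots,\alpha_r\}$ of simple roots and a subset $I\neq\emptyset$ such that $T^{1,0}_o(G/K)$ is the sum of the root spaces of the positive roots that involve an element of $I$. A root $\alpha$ involves an element of $I$ if and only if $\lambda(h_\alpha)\neq0$.

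Call a simple root \emph{special} if it has coefficient one in the highest root $\delta$. Special roots are long. If $I$ consists of one special root, then $G/K$ is Hermitian symmetric. If $G$ is noncompact, then $G/K$ fibers holomorphically over the Hermitian symmetric space of $G$, which means that $I$ contains a special root.

At the point $x\cdot o$, $x\in G$, the potential and the squared length of the Killing field $Z\in\cg$ are
\begin{equation}\label{moment}
\pm\lambda(\Ad(x^{-1})Z)+\mathrm{const}\qquad\text{and}\qquad q(\Ad(x^{-1})Z).
\end{equation}
Here $q$ is the quadratic form on $\cg^\CC$ given by $q(X)=-2i\lambda([X_+,X_-])$, where $X_\pm$ are the components of $X$ in the sums of the positive and of the negative root spaces.

\begin{lm}\label{reductive}
Let $\bar M=\CC^m\times G/K$ be of reductive type.
\begin{itemize}
\item[(1)] $\bar M$ satisfies {\rm(P)}.
\item[(2)] A vector annihilated by all curvature operators is tangent to $\CC^m$.
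\item[(3)] The group $G$ can be chosen so that every holomorphic Killing field of $\bar M$ is the sum of one of $\CC^m$ and an element of $\cg$.
\end{itemize}
\end{lm}

\begin{proof}
(1) It suffices to consider $G/K$. Some element of $i\ct$ has only positive eigenvalues on $T_o^{1,0}$. The components of $\bar\nabla^d\bar R$ in question form a $\ct$-invariant tensor with $d+2$ arguments of type $(1,0)$ and two of type $(0,1)$. Such a tensor vanishes for large $d$.

(2) The vectors in $T_o(G/K)$ with this property form a $\ct$-invariant subspace, hence a sum of real root planes. The root plane of $\alpha$ is the tangent space of a component of the fixed point set of the subtorus $\ker\alpha$. This totally geodesic surface is an orbit of a three-dimensional simple group, so it is not flat.

(3) By (2), $\CC^m$ is the Euclidean de Rham factor, so Killing fields split accordingly. It remains to show that the Lie algebra of all holomorphic Killing fields of $G/K$ is semisimple. Let $\ca$ be an abelian ideal. If $Y\in\ca$ vanishes at $o$, then $\ad Y$ is both nilpotent and semisimple, so $Y$ is central and vanishes everywhere. Thus $\ca$ embeds $\ct$-equivariantly in $T_o(G/K)$, and all weights of the $\cg^\CC$-module $\ca^\CC$ are roots. But a nonzero module with weights in the root lattice has the weight zero. Hence $\ca=0$.
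\end{proof}

For the rest of this section, $N=G/K$ is an irreducible Hermitian symmetric space with Cartan decomposition $\cg=\ck\oplus\cp$ and $I=\{\alpha_k\}$. We recall the restricted root space decomposition (\cite{Mo64}). There are an orthonormal basis $u_1,\ldots,u_l$ of a maximal abelian subspace of $\cp$ and an orthogonal decomposition
\[
\cp=\bigoplus_i(\CC u_i\oplus\cp_i)\oplus\bigoplus_{i<j}(\cp_{ij}\oplus J\cp_{ij}),\qquad J\cp_i=\cp_i,\quad\cp_{ij}\neq0 .
\]
The planes $\CC u_i$ commute with each other, and $\CC u_1$ is the root plane of $\delta$. Each unit vector is $K$-conjugate to some $\zeta=\sum s_iu_i$ with $s_1\geq\ldots\geq s_l\geq0$, and $\bar R_\zeta$ acts by the following scalars:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
\RR u_i&\RR Ju_i&\cp_i&\cp_{ij}&J\cp_{ij}\\ \hline
0&\kappa s_i^2&\kappa s_i^2/4&\kappa(s_i+s_j)^2/4&\kappa(s_i-s_j)^2/4
\end{array}
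\end{equation}
In particular, the holomorphic sectional curvature $\kappa\sum s_i^4$ of $\zeta$ equals $\kappa$ only for $\zeta=u_1$.

Put $\zeta=u_1$, $\xi=-J\zeta$ and $h=\frac i2h_\delta\in\ck$. Then $\cp=\CC\zeta\oplus\cp(1)\oplus\cp(0)$, where $\ad h$ acts on the three summands as $J$, $J/2$ and $0$. On $\cp(1)$ and $\cp(0)$ the operator $\bar R_\xi$ equals $\kappa/4$ and $0$, respectively. Moreover,
\begin{equation}\label{sl2}
[h,\zeta]=-\xi,\qquad[h,\xi]=\zeta,\qquad[\xi,\zeta]=\kappa h .
\end{equation}

Let $\Pi_0$ be the subdiagram of simple roots orthogonal to $\delta$, and let $H^1,\ldots,H^r$ be the basis dual to $\Pi$. We call a special root $\alpha_j$, possibly equal to $\alpha_k$, \emph{admissible} if no connected component of $\Pi_0$ contains both $\alpha_j$ and $\alpha_k$. Let $\Sigma_j$ be the component through $o$ of the zero set of the Killing field $iH^j$. Its tangent space is the sum of the root planes of the roots that involve $\alpha_k$ but not $\alpha_j$.

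\begin{lm}\label{admissible}
Up to symmetries of the Dynkin diagram, the embeddings $\Sigma_j\subset N$ with $\alpha_j$ admissible are {\rm(a)--(d)} and their duals.
\end{lm}

\begin{proof}
For $(B_r)$, $(C_r)$ and $(E_7)$ there is only one special root, and it lies in $\Pi_0$. For $(E_6)$, the diagram $\Pi_0=\Pi\setminus\{\alpha_2\}$ is connected and contains both special roots. For $(A_r)$ we have $\Pi_0=\{\alpha_2,\ldots,\alpha_{r-1}\}$. Up to symmetry, either $k=1$, which gives (a), or $1<k<r=j$, which gives (b). For $(D_r)$ we have $\Pi_0=\Pi\setminus\{\alpha_2\}$. Up to symmetry, $(k,j)$ is $(1,r)$ or $(r,1)$. These give (c) and (d), and they are equivalent for $r=4$.
\end{proof}

We now identify the Killing fields that belong to the standard functions.

\begin{prop}\label{standard}
Every standard function is a Killing potential. Up to conjugation and nonzero factors, the standard functions of sign $1$ are potentials of the fields $iH^j$ with $\alpha_j$ admissible, and those of sign $0$ are potentials of $\xi+\sqrt{-\kappa}\,h$. If $\dim_\CC N=1$, every nonconstant Killing potential is an affine function of a standard function.
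\end{prop}

\begin{proof}
In complex dimension one, $N$ is a sphere in $\RR^3$ or a sheet of a hyperboloid in $\RR^{2,1}$, and the Killing potentials are the restrictions of affine functions. This gives the assertions in that case, including the sign $-1$.

Let $\alpha_j$ be admissible. The normal space of $\Sigma_j$ at $o$ belongs to the roots that involve both $\alpha_j$ and $\alpha_k$. In the usual coordinates these are $e_1-e_\nu$ $(\nu>j)$ in case (a), $e_\nu-e_{r+1}$ $(\nu\leq k)$ in case (b), and $e_1+e_\nu$ $(\nu\geq2)$ in cases (c) and (d). In each case the centralizer of $iH^j$ in $K$ acts on this space as the full unitary group. So the connected centralizer of $iH^j$ in $G$, which preserves the potential, acts transitively on the unit normal bundle of $\Sigma_j$. It is therefore enough to compute the potential along the normal geodesic in the direction $u_1$. The field $iH^j$ rotates the totally geodesic surface tangent to $\CC u_1$ about $o$ with unit angular velocity. This surface has curvature $\kappa$. At time $t$ the potential is thus a fixed nonconstant affine function of $\cos(\sqrt\kappa\,t)$ or $\cosh(\sqrt{-\kappa}\,t)$, as asserted.

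Finally let $\kappa=-a^2$ with $a>0$, and put $Z=\xi+ah$. By \eqref{sl2}, $[\zeta,Z]=aZ$. By \eqref{table}, $a$ is the largest eigenvalue of $\ad\zeta$, and it is simple. Take an Iwasawa decomposition $G=U\exp(\ca)K$ with $\ca=\bigoplus\RR u_i$ and $\zeta$ in the closed positive chamber. Then the unipotent group $U$ fixes $Z$, and $[X,Z]=a\,g(X,\zeta)Z$ for $X\in\ca$. The Busemann function $b$ of $\zeta$ takes the value $-g(X,\zeta)$ on $U\exp(X)\cdot o$. By \eqref{moment}, $\pm\lambda(Z)e^{ab}$ is a potential of $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $M$ have isometric Reeb flow in $\bar M=\CC^m\times G/K$, with $G$ chosen as in Lemma \ref{reductive}(3). By Lemma \ref{reductive}(1), Theorem \ref{dichotomy} applies. We begin with the first of its two alternatives.

\begin{prop}\label{leviflat}
If $S_\cC=0$ everywhere, then $M$ is as in {\rm(i)}.
\end{prop}

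\begin{proof}
Here $B=aJE$, and $E$ is parallel along $M$. The distribution $\cC$ is integrable, its leaves are totally geodesic in $\bar M$, and $\zeta$ is parallel along them. By \eqref{transport},
\begin{equation}\label{flat}
\bar R(Y,\xi)=da(Y)JE\qquad(Y\in\cC).
\end{equation}
Fix $p\in M$. A maximal torus of the isotropy group $U_m\times K$ at $p$ has pairwise distinct weights on $T_p^{1,0}\bar M$. Let $F$ be an element of its Lie algebra, acting on $T_p\bar M$. It annihilates $\bar R$, so for $Y\in\cC_p$ we obtain from \eqref{flat}
\[
0=g(\bar R(FY,\xi)\xi,Y)+g(\bar R(Y,F\xi)\xi,Y)=-da(Y)\,g(Y,F\zeta).
\]
If $da\neq0$ on $\cC_p$, then $F\zeta\in\cL_p$ for all $F$, so $\cL_p$ is a weight space. Then $\bar R(\xi,\zeta)$ commutes with the torus and preserves $\cL_p$. This gives $da(Y)=g(\bar R(\xi,\zeta)Y,\xi)=0$, a contradiction. Thus $\bar R(\cC,\cL)=0$, and by the Bianchi identity $\bar R$ is the direct sum of curvature tensors on $\cC$ and on $\cL$.

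We claim that $\cL_p$ is invariant under the holonomy group. If the summand on $\cL_p$ vanishes, then $\cL_p$ is tangent to $\CC^m$ by Lemma \ref{reductive}(2), and the claim holds. Otherwise $\cL_p$ is tangent to $G/K$. For $Z\in\cg$ let $W$ be the $\cC$-component of $\bar\nabla_\zeta Z$. On the leaf through $p$, the function $g(Z,\zeta)$ has gradient $-W$ and Hessian $g(\bar R(Y,Z)Y',\zeta)=0$. So $W$ is parallel along the leaf, and $W_p$ is annihilated by all curvature operators. As $W_p$ is tangent to $G/K$, it is zero. Thus all $(\bar\nabla Z)_p$ preserve $\cL_p$. The Lie algebra that they generate contains the holonomy algebra (\cite{Ko55}), which proves the claim.

So $\cL_p$ extends to a parallel complex line field on $\bar M$, which agrees with $\cL$ along $M$. The de Rham theorem gives $\bar M=N\times N'$ with $\dim_\CC N=1$ and $TN'=\cC$ along $M$.
\end{proof}

In the other alternative there is an adapted Killing potential. We first study such potentials on a single factor. Until the end of Proposition \ref{irreducible}, let $N=G/K$ with $G$ simple, and let $Z\in\cg$ have a potential $\tau$ that is adapted to a hypersurface $M\subset N$ through $o$.

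Let $G^\CC$ be the adjoint group of $\cg^\CC$. Denote by $\mathcal N$ the set of all limits of sequences $\epsilon_jX_j$ with $X_j\in\Ad(G^\CC)Z$, $\epsilon_j\in\CC$ and $\epsilon_j\to0$. This is a closed $G^\CC$-invariant cone.

\begin{lm}\label{cone}
If $X\in\mathcal N$ and $\lambda(X)=0$, then $q(X)=0$. The cone $\mathcal N$ contains all long root vectors, and it contains all root vectors if $G$ is compact.
\end{lm}

\begin{proof}
Identify $N$ with the real form $G\cdot\lambda$ of the complex coadjoint orbit $\mathcal O=G^\CC\cdot\lambda$. Put $c=\lambda(Z)$ and $\mathcal H=\{\nu\in\mathcal O:\nu(Z)=c\}$. We first show that the hypersurface $\mathcal H$ is irreducible.

Let $P^\pm$ be the opposite parabolic subgroups defined by $I$. The fibers of the projections $\pi_\pm:\mathcal O\to G^\CC/P^\pm$ are affine subspaces, since $P^\pm\cdot\lambda$ is the translate by $\lambda$ of the annihilator of the Lie algebra of $P^\pm$. Over the open set where $\nu(Z)$ is nonconstant on the fiber, $\mathcal H$ is a bundle of affine hyperplanes. So for each sign at most one component of $\mathcal H$ dominates $G^\CC/P^\pm$. For dimension reasons, every other component is a union of fibers of $\pi_\pm$. Since $Z$ is real and $Z_o\neq0$, the function $\nu(Z)$ is nonconstant on both fibers through $\lambda$. Hence $\mathcal H$ is smooth at $\lambda$, and the component through $\lambda$ dominates for both signs. A further component would be a union of fibers of both projections. This is impossible, because $P^+$ and $P^-$ generate $G^\CC$.

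By \eqref{moment}, $M$ is a totally real submanifold of $\mathcal H$ of maximal dimension, and $|Z|^2$ extends to a regular function on $\mathcal O$. This function equals $1$ on $M$, and hence on $\mathcal H$. In other words,
\[
X'\in\Ad(G^\CC)Z,\quad\lambda(X')=c\quad\Longrightarrow\quad q(X')=1 .
\]
Now let $0\neq X=\lim\epsilon_jX_j$ with $\lambda(X)=0$. The holomorphic functions $x\mapsto\epsilon_j(\lambda(\Ad(x)X_j)-c)$ on $G^\CC$ converge locally uniformly to $\lambda(\Ad(x)X)$. The limit vanishes at the identity, but not identically, since $\cg^\CC$ is simple. By Hurwitz's theorem these functions have zeros $x_j$ converging to the identity. Thus $q(X)=\lim\epsilon_j^2\,q(\Ad(x_j)X_j)=\lim\epsilon_j^2=0$.

For some root $\alpha$, the polynomial curve $\Ad(\exp te_\alpha)Z$ is nonconstant, so $\mathcal N\neq0$. The projectivization of $\mathcal N$ therefore contains the unique closed orbit in $\mathbb P(\cg^\CC)$, which is the orbit of the long root vectors. If $G$ is compact and $\alpha$ is any root, then $Z$ is conjugate to some $Z'\in\ct$ with $\alpha(Z')\neq0$, because the Weyl group acts irreducibly on $\ct$. Then $\Ad(\exp te_\alpha)Z'=Z'-t\alpha(Z')e_\alpha$ shows that $e_\alpha\in\mathcal N$.
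\end{proof}

This condition can be tested on subalgebras of rank two.

\begin{lm}\label{ranktwo}
Let $\cs\subset\cg^\CC$ be a subalgebra of type $(A_2)$ or $(C_2)$ generated by root spaces. If $G$ is noncompact, assume that $\cs$ has a root that is long in $\cg^\CC$. Then some root of $\cs$ involves no element of $I$.
\end{lm}

\begin{proof}
Suppose not. Realize $\cs$ as $\mathfrak{sl}_3(\CC)$ or $\mathfrak{sp}_4(\CC)$, with upper triangular positive root spaces. Then $\lambda(X)=\sum x_iX_{ii}$ on $\cs$, where the $x_i$ are pairwise distinct and, in the second case, of the form $(x,y,-y,-x)$. A matrix $X\in\cs$ of rank one is conjugate to a long root vector of $\cs$, so it lies in $\mathcal N$. If $t_i$ are its diagonal entries, then $X_{ij}X_{ji}=t_it_j$ and
\[
\lambda(X)=\sum_ix_it_i,\qquad\lambda([X_+,X_-])=\sum_{i<j}(x_i-x_j)t_it_j .
\]
In the first case choose $X$ with $t=(x_2-x_3,x_3-x_1,x_1-x_2)$. In the second case choose $X$ with $t=(y,-x,x,-y)$. Then the first sum is zero, while the second is $t_1t_2t_3\neq0$ or $2xy(y-x)\neq0$, respectively. This contradicts Lemma \ref{cone}.
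\end{proof}

\begin{prop}\label{symmetric}
$N$ is an irreducible Hermitian symmetric space.
\end{prop}

\begin{proof}
For $(G_2)$, the long roots form a system of type $(A_2)$ and all involve the long simple root. By Lemma \ref{ranktwo}, $I$ consists of the short simple root.

For the other types, suppose first that $I$ contains two roots $\alpha\neq\alpha'$. If $G$ is noncompact, we take $\alpha$ to be special, hence long. Let $\beta$ be the sum of the simple roots other than $\alpha$ on the path from $\alpha$ to $\alpha'$ in the Dynkin diagram. Then $\alpha,\beta$ are the simple roots of a subalgebra that contradicts Lemma \ref{ranktwo}. So $I=\{\alpha_k\}$.

If $\alpha_k$ is special, we are done. Otherwise $G$ is compact. In each of the following cases there is a subalgebra of type $(A_2)$ that contradicts Lemma \ref{ranktwo}.
\begin{itemize}
\item The diagram is simply laced. Take two roots with $\alpha_k$-coefficient one whose sum is a root. They exist because the grading defined by $\alpha_k$ has depth at least two and its positive part is generated in degree one.
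\item The type is $(B_r)$ or $(C_r)$ and $1<k<r$. Take $e_1-e_r$ and $e_2+e_r$.
\item The type is $(F_4)$. For $k=2,3$ apply the previous case to the subdiagram $(B_3)$ or $(C_3)$. For $k=1,4$ the form $\lambda$ is proportional to a root. This root belongs to a subalgebra of type $(A_2)$, and is orthogonal to none of its roots.
\end{itemize}
There remain $((B_r),\alpha_r)$, $((C_r),\alpha_1)$, and $(G_2)$ with its short simple root. The corresponding complex manifolds are $SO_{2r+2}/U_{r+1}$, $\CC P^{2r-1}$ and $G_2^+(\RR^7)$. Since $|I|=1$, their $G$-invariant K\"ahler metrics are unique up to scale, and hence symmetric.
\end{proof}

We may thus take $G$ to be the identity component of the isometry group of $N$ and use the notation of Section \ref{structure}. The next result determines the potential.

\begin{prop}\label{irreducible}
The potential $\tau$ is an affine function of a standard function.
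\end{prop}

\begin{proof}
By Proposition \ref{standard} we may assume $\dim_\CC N\geq2$, so that $\cp(1)\neq0$. We work at $o$. After changing the sign of $\tau$ we have $a\geq0$, and after a conjugation $\zeta=\sum s_iu_i$ as in \eqref{table}.

Since $\bar R_\xi=J\bar R_\zeta J^{-1}$, equation \eqref{jacobi} shows that the symmetric bilinear form of $\bar R_\zeta-\bar R_\xi$ vanishes on $\cC_o\times\cC_o$. As $\cC_o$ has codimension two, this operator has at most two positive eigenvalues, counted with multiplicity. By \eqref{table} it has the eigenvalues $\pm\kappa s_i^2$ on $\CC u_i$ and $\pm\kappa s_is_j$ on $\cp_{ij}\oplus J\cp_{ij}$. If $s_2>0$, at least three of them are positive. Hence $\zeta=u_1$.

Identify $\ck$ with its image in $\operatorname{End}(\cp)$. Then $B=(\bar\nabla Z)_o\in\ck$ and
\[
Z=\xi+B=(\xi+ah)+Z_0,\qquad Z_0=B-ah\in\ck .
\]
The element $Z_0$ annihilates $\CC\zeta$, so it commutes with $\zeta$, $\xi$ and $h$. By \eqref{jacobi}, $A$ preserves $\cp(1)$ and $\cp(0)$, and $A^2-aA$ equals $\kappa/4$ and $0$ on these spaces. On $\cp(1)$ we thus have $(A-a/2)^2=(a^2+\kappa)/4$. So $a^2+\kappa=\omega^2$ with $\omega\geq0$. The eigenvalues of $Z_0$ lie in $\{\pm i\omega/2\}$ on $\cp(1)^{1,0}$, and in $\{0,ia\}$ on $\cp(0)^{1,0}$.

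We claim that $Z_0$ vanishes on $\cp(0)$. Let $\ck^\CC=\ck_{-1}\oplus\ck_0\oplus\ck_1$ be the eigenspace decomposition of $\ad h_\delta$. The $\ck^\CC$-module $\cp^{1,0}$ is irreducible, and $\ck_0\oplus\ck_1$ preserves $\CC e_\delta$. Therefore
\[
\cp(1)^{1,0}=[\ck_{-1},e_\delta],\qquad\cp(0)^{1,0}=[\ck_{-1},\cp(1)^{1,0}].
\]
The map $\ad e_\delta$ is injective on $\ck_{-1}$ and commutes with $\ad Z_0$. So the eigenvalues of $Z_0$ on $\ck_{-1}$ lie in $\{\pm i\omega/2\}$, and those on $\cp(0)^{1,0}$ lie in $\{0,\pm i\omega\}$. Since $\omega^2\neq a^2$, the claim follows.

\smallskip
{\sc Case 1:} $\omega=0$. Then $Z_0=0$ and $Z=\xi+\sqrt{-\kappa}\,h$, so Proposition \ref{standard} applies.

\smallskip
{\sc Case 2:} $\omega>0$. By \eqref{sl2}, $\Ad(\exp t\zeta)$ moves the vectors $x\xi+yh$ along the conics $\kappa x^2+y^2=\mathrm{const}$. For a suitable $t$ it maps $\xi+ah$ to $\omega h$, and it fixes $Z_0$. Thus $Z$ is conjugate to $i\omega H'$, where $iH'=h+Z_0/\omega$. The element $H'$ acts by $1$ on $e_\delta$, with eigenvalues in $\{0,1\}$ on $\cp(1)^{1,0}$, and by $0$ on $\cp(0)^{1,0}$. Its eigenvalues on $\ck^\CC=[\cp^{1,0},\cp^{0,1}]$ are therefore integers. On $\ck_{-1}$ they lie in $\{-1,0\}$, so on $\ck_1$ they lie in $\{0,1\}$.

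Choose $\ct$ to contain $h$ and $Z_0$. Then $e_\delta$ is still a long root vector. Order the roots lexicographically, beginning with their values on $H^k$, $h_\delta$ and $H'$, where $iH^k$ is the central element of $\ck$ that induces $J$. By the eigenvalues just listed, all three elements are dominant. In particular, $\delta$ is again the highest root. As $H'$ is dominant and integral with $\delta(H')=1$, we have $H'=H^j$ for a special root $\alpha_j$.

If one component of $\Pi_0$ contained $\alpha_j$ and $\alpha_k$, the sum of its simple roots would be a root of $\cp(0)^{1,0}$ that does not vanish on $H'$. So $\alpha_j$ is admissible, and Proposition \ref{standard} applies.
\end{proof}

The Euclidean factor is elementary. If $\tau$ is adapted to a hypersurface in $\CC^m$, then $\hess\tau=-A$ is constant by \eqref{killing}, and $A^2=aA$ by \eqref{jacobi}. If $a=0$, then $\tau$ is affine. Otherwise $A/a$ is the orthogonal projection $\pi$ onto a complex subspace containing $\zeta$, and
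\begin{equation}\label{euclid}
\tau(x)=-\tfrac a2|\pi(x-x_0)|^2+\mathrm{const}
\end{equation}
for some $x_0$. In both cases $|\grad\tau|^2$ is an affine function of $\tau$.

\medskip
We return to $\bar M=\CC^m\times\prod G_i/K_i$ and a Killing potential $\tau$ adapted to $M$, with $\tau|_M=0$. By Lemma \ref{reductive}(3), $\tau=\tau_1+\ldots+\tau_s$, where the $\tau_i$ are nonconstant Killing potentials on distinct factors $N_1,\ldots,N_s$, at most one of which is Euclidean.

The zero set of a nontrivial Killing field has codimension at least two. So there is a point $p\in M$ at which all $d\tau_i$ are nonzero. Near $p$, the hypersurface $M$ coincides with $\{\tau=0\}$, and $\sum|\grad\tau_i|^2=1$ on it. Varying only the $i$-th coordinate, we see that $|\grad\tau_i|$ is a nonzero constant on an open part of a level set of $\tau_i$. Thus a multiple of $\tau_i$ is adapted to a hypersurface of $N_i$, and the preceding results apply to each factor.

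If $s=1$ and $N_1$ is Euclidean, we obtain (i) when $\tau$ is affine, and (ii) when $\tau$ is as in \eqref{euclid}. If $s=1$ and $N_1$ is not Euclidean, Propositions \ref{symmetric} and \ref{irreducible} give (iii).

Let $s\geq2$. For a non-Euclidean factor we write $\tau_i=c_if_i+d_i$ with a standard function $f_i$, and put $\kappa_i=\kappa(N_i)$. For a Euclidean factor we put $\kappa_i=0$. By \eqref{trans} and \eqref{euclid}, $|\grad\tau_i|^2=F_i(\tau_i)$ for a polynomial $F_i$ with $F_i''=-2\kappa_i$. The map $(\tau_1,\ldots,\tau_s)$ is a submersion at $p$, so
\[
F_1(t_1)+\ldots+F_s(t_s)=1
\]
on an open part of the hyperplane $t_1+\ldots+t_s=0$. Differentiating once and twice along this hyperplane gives
\[
F_i'(t_i)=F_j'(t_j),\qquad\kappa_i+\kappa_j=0\qquad(i\neq j).
\]
At most one $\kappa_i$ is zero. Hence $s=2$ and, after renumbering, $\kappa_1=-\kappa_2>0$. Since $F_i'(\tau_i)=-2\kappa_ic_if_i$, the function $c_1f_1+c_2f_2$ vanishes at $p$. It differs from $\tau$ by a constant, so $f_1=cf_2$ on $M$, with $c=-c_2/c_1$. On the set $\{f_1=cf_2\}$, equation \eqref{trans} gives
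\begin{equation}\label{mixed}
|\grad(f_1-cf_2)|^2=\kappa_1(1-f_1^2)-\kappa_1c^2(\varepsilon-f_2^2)=\kappa_1(1-\varepsilon c^2).
\end{equation}
Therefore $\varepsilon c^2<1$, and $M$ is as in (iv).

\medskip
We now prove the converse. In case (i) the Reeb flow is translation by arc length along the curve, which is isometric. In cases (ii), (iii) and (iv), $M_0$ is a level set of a Killing potential whose gradient has constant nonzero length on $M_0$. This follows from \eqref{euclid}, Proposition \ref{standard}, \eqref{trans} and \eqref{mixed}. A multiple of this potential is adapted to $M$, so the Reeb flow is isometric. This completes the proof of Theorem \ref{main}.

\medskip
It remains to justify two remarks from the introduction. First, in case (iv) put $\tau=f_1-cf_2$. The first equality in \eqref{mixed} holds on all of $N$. On $M_0$ it gives
\[
\bar\nabla_{\grad\tau}\grad\tau=\tfrac12\grad|\grad\tau|^2=-\kappa_1f_1\grad\tau .
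\]
So the principal curvature $a$ is a nonzero constant multiple of $f_1$, which is not constant on any open part of $M_0$.

Second, the assumption of reductive type cannot be weakened to homogeneity. Consider the Siegel upper half space of complex symmetric $3\times3$ matrices $z=x+iy$ with $y>0$, with K\"ahler potential $-\log\det y$. The complex submanifold $\Omega=\{z_{23}=0\}$ is homogeneous under the isometries $z\mapsto uzu^{\top}+v$, where $u$ is real, invertible and upper triangular, $v$ is real and symmetric, and $u_{23}=v_{23}=0$. It is the tube domain over the dual Vinberg cone, which is irreducible and not symmetric. The Killing field $\partial/\partial x_{11}$ is tangent to $\Omega$, and both its potential and its length are constant multiples of $(y^{-1})_{11}$. Hence every level set of $(y^{-1})_{11}$ in $\Omega$ has isometric Reeb flow, although $\Omega$ has no factor $N$ as in Theorem \ref{main}.

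\begin{thebibliography}{99}

\bibitem{BS02} J.~Berndt, Y.J.~Suh, Real hypersurfaces with isometric Reeb flow in complex two-plane Grassmannians, \emph{Monatsh. Math.} \textbf{137} (2002), 87--98.

\bibitem{BS13} J.~Berndt, Y.J.~Suh, Real hypersurfaces with isometric Reeb flow in complex quadrics, \emph{Internat. J. Math.} \textbf{24} (2013), 1350050.

\bibitem{BS21} J.~Berndt, Y.J.~Suh, Real hypersurfaces with isometric Reeb flow in K\"ahler manifolds, \emph{Commun. Contemp. Math.} \textbf{23} (2021), 1950039. We use the numbering of arXiv:1703.04701.

\bibitem{Bo54} A.~Borel, K\"ahlerian coset spaces of semisimple Lie groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{40} (1954), 1147--1151.

\bibitem{DP17} A.~Derdzinski, P.~Piccione, K\"ahler manifolds with geodesic holomorphic gradients, arXiv:1703.03062.

\bibitem{Ha57} J.~Hano, On Kaehlerian homogeneous spaces of unimodular Lie groups, \emph{Amer. J. Math.} \textbf{79} (1957), 885--900.

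\bibitem{Ko55} B.~Kostant, Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold, \emph{Trans. Amer. Math. Soc.} \textbf{80} (1955), 528--542.

\bibitem{LTY25} H.~Li, H.~Tamaru, Z.~Yao, On Hopf hypersurfaces of the complex hyperbolic quadric with constant principal curvatures, arXiv:2510.12284.

\bibitem{Ma57} Y.~Matsushima, Sur les espaces homog\`enes k\"ahl\'eriens d'un groupe de Lie r\'eductif, \emph{Nagoya Math. J.} \textbf{11} (1957), 53--60.

\bibitem{MR86} S.~Montiel, A.~Romero, On some real hypersurfaces of a complex hyperbolic space, \emph{Geom. Dedicata} \textbf{20} (1986), 245--261.

\bibitem{Mo64} C.C.~Moore, Compactifications of symmetric spaces II: the Cartan domains, \emph{Amer. J. Math.} \textbf{86} (1964), 358--378.

\bibitem{MFK94} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{No60} K.~Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} \textbf{72} (1960), 105--120.

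\bibitem{Ok75} M.~Okumura, On some real hypersurfaces of a complex projective space, \emph{Trans. Amer. Math. Soc.} \textbf{212} (1975), 355--364.

\bibitem{Su13} Y.J.~Suh, Hypersurfaces with isometric Reeb flow in complex hyperbolic two-plane Grassmannians, \emph{Adv. in Appl. Math.} \textbf{50} (2013), 645--659.

\bibitem{Su16} Y.J.~Suh, Isometric Reeb flow in complex hyperbolic quadrics, arXiv:1608.02290.

\bibitem{Sz14} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics 152, American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
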